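\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\newcommand{\A}{\mathbf{A}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bb}{\bar{\beta}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

\title{Generating sequences of plane divisorial valuations\\ and toric blowing ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Mourtada says that a divisorial valuation centered at the origin of $\A^2$ is cut out by a toric divisor once the plane is re-embedded by a minimal generating sequence. We give a short self-contained proof, valid in every characteristic. The generators are monic polynomials of maximal value, and the toric morphism is obtained by repeatedly blowing up the intersection of two toric divisors. One inequality between intersection numbers takes the place of Newton non-degeneracy. We also prove directly that the generators can be read from the equations of jet schemes.
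\end{abstract}

\section{Introduction}

Let $\K$ be an algebraically closed field of any characteristic, and let $R=\K[x,y]$ be the ring of $\A^2$. Let $v$ be a divisorial valuation centered at the origin. Thus $v$ is a valuation of $\K(x,y)$, trivial on $\K$ and positive on $x$ and $y$, with value group $\Z$ and with residue field transcendental over $\K$. A nonzero $h\in R$ has an initial form $\ini h$ in the graded algebra
$$gr_vR=\bigoplus_{\alpha\geq 0}\{h\in R\mid v(h)\geq\alpha\}/\{h\in R\mid v(h)>\alpha\}.$$

\begin{defi}[\cite{S}]
Elements of $R$ form a \emph{generating sequence} of $v$ if their initial forms generate the $\K$-algebra $gr_vR$. The sequence is \emph{minimal} if none of its elements can be omitted.
\end{defi}

The main result of \cite{Mo} (Proposition 4.1 there) provides a minimal generating sequence $x_0,\ldots,x_g$ of $v$, defining an embedding $\iota$, and a proper birational toric morphism $\mu$,
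$$\xymatrix{S\ar@{^{(}->}[r]\ar[d]_{\eta}&X_\Sigma\ar[d]^{\mu}\\ \A^2\ar@{^{(}->}[r]^{\iota}&\A^{g+1}}$$
with the following properties:
\begin{itemize}
\item $X_\Sigma$ is smooth, and $(v(x_0),\ldots,v(x_g))$ spans a ray of the fan $\Sigma$;
\item the strict transform $S$ of the plane is smooth;
\item the toric divisor of that ray meets $S$ transversally along a prime divisor $E$;
\item $v=\ord_E$.
\end{itemize}

Statements of this kind are motivated by Teissier's question on resolution of singularities by one toric morphism. They have been approached in three ways.

\medskip
1) Through jet schemes \cite{Mo}. The generators are extracted from the jet schemes of a curvette, using the components and codimensions computed in \cite{Mo1}. The toric assertions are then deduced from the resolution theorem of Goldin and Teissier \cite{GT}.

\medskip
2) Through tropical geometry. De Felipe, Gonz\'alez P\'erez and Mourtada \cite{FGM} treat the more general case of the minimal embedded resolution of a reduced plane curve germ, and they recover this resolution as a strict transform. They start from the known structure of generating sequences, compute a local tropicalization by means of the valuative tree, prove Newton non-degeneracy, and apply \cite{AGS}. For related results on surface singularities see \cite{LR} and \cite{CPS}.

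\medskip
3) From a given resolution \cite{Te}. This works in all dimensions, but it uses a Veronese embedding of large degree and not a minimal generating sequence.

\medskip
The proof given here never looks at the ideal of $\iota(\A^2)$, at its initial ideals or at a dual Newton fan. We blow up the successive centers of $v$ and lift each blowing up to the ambient toric variety, so that $S$ is smooth by construction. When the center is not an intersection of two toric divisors with $S$, we add the next generator as a coordinate. The only thing to check is that the center then becomes such an intersection. This follows from the degree of the generator, by inequality (\ref{key}).

Sections \ref{tor} to \ref{main} contain the whole proof, including the construction of the generators. Section \ref{jets} is not needed for it. There we reprove the other result of \cite{Mo} (Theorem 3.10 there), which recovers generating sequences from jet schemes, and we check that our theorem applies to the sequences so obtained.

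Several ideas are borrowed. Section \ref{gen} is a condensed form of the key polynomial construction of MacLane \cite{Mc} and Seidenberg \cite{Se} (see \cite{GP} for branches), and its conclusion is known from \cite{S}. Adding a coordinate in order to make a blowing up toric is the method of toric ambient modifications used for Cox rings; see \cite{HKL}. The division of a resolution into toric stages, one for each approximate root, is classical; see \cite{AO}.

We assume only elementary facts on toric varieties, on blowing ups and on intersection numbers of curves on smooth surfaces. Section \ref{jets} also uses the parametrization of a branch, Weierstrass division and Hensel's lemma.

\section{Toric blowing ups}\label{tor}

Let $X$ be a smooth toric variety, and let $D,D'$ be two toric prime divisors which meet. The blowing up of $D\cap D'$ is again a smooth toric variety. Its fan is the star subdivision at the sum of the primitive vectors of $D$ and $D'$ \cite[\S3.3]{CLS}. We call such a blowing up \emph{elementary}.

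Let $x_0,\ldots,x_i$, $i\geq1$, be nonzero polynomials vanishing at the origin, with $R=\K[x_0,x_1]$. They embed $\A^2$ in $\A^{i+1}$. Given a composition $X\to\A^{i+1}$ of elementary blowing ups, let $S\subset X$ be the strict transform of the plane, that is, the closure of its intersection with the torus. The \emph{trace} of a toric prime divisor $D$ of $X$ is the effective Cartier divisor $D|_S$.

\begin{defi}
The pair $(X,S)$ is \emph{adapted} to $x_0,\ldots,x_i$ if
\begin{enumerate}
\item $\eta:S\to\A^2$ is a composition of point blowing ups above the origin;
\item the list of nonzero traces consists of the exceptional prime divisors of $\eta$ and the strict transforms $L_0,\ldots,L_i$ of $\dv x_0,\ldots,\dv x_i$, each taken once.
\end{enumerate}
A closed point $P\in S$ is then a \emph{corner} if it lies on exactly two traces $A,B$, and the whole scheme $A\cap B$ is the reduced point $P$.
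\end{defi}

At a corner, local equations $u,z$ of $A,B$ are regular parameters, and each $x_j$ is a unit times a monomial in $u,z$.

\begin{lem}\label{lift}
Let $(X,S)$ be adapted to $x_0,\ldots,x_i$.
\begin{enumerate}
\item The blowing up of $S$ at a corner $A\cap B$ is part of a pair adapted to $x_0,\ldots,x_i$. The new exceptional curve meets the strict transforms of $A$ and $B$ at two corners, and it meets no other trace.
\item For every nonzero $x_{i+1}\in R$ vanishing at the origin, the same surface $S$ is part of a pair adapted to $x_0,\ldots,x_{i+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the elementary blowing up of $D\cap D'$, where $D,D'$ have traces $A,B$. The strict transform of $S$ is the blowing up $\pi$ of $S$ along the scheme $A\cap B$ \cite[II.7.15]{H}. The new toric divisor has trace $F=\pi^{-1}(A\cap B)$. The strict transforms of $D,D'$ have traces $\pi^*A-F$ and $\pi^*B-F$. The other toric divisors do not contain $D\cap D'$, so their traces are simply pulled back. When $A\cap B$ is a corner, this gives (1).

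For (2), embed $S$ in $X\times\A^1$ as the graph of $x_{i+1}$. The old traces are unchanged, and $D'=X\times\{0\}$ has trace $L_{i+1}+\sum a_GG$, where $G$ runs over the exceptional prime divisors of $\eta$. If some $a_G$ is positive, blow up $D\cap D'$, where $D$ has trace $G$. This center cuts out the Cartier divisor $G$ on $S$, so $S$ does not change. The new toric divisor has trace $G$, the trace of $D$ becomes zero, and in the trace of $D'$ the coefficient $a_G$ drops by one. After $\sum a_G$ such steps the pair is adapted.
\end{proof}

\section{Minimal generating sequences from monic polynomials of maximal value}\label{gen}

We may assume that $v(x)\leq v(y)$. The words \emph{degree} and \emph{monic} refer to the variable $y$. Put $x_0=x$ and $\bb_0=e_0=v(x)$. For $i\geq 0$, put $d_i=\bb_0/e_i$ and choose
\begin{equation}\label{max}
x_{i+1}\in R\ \text{ monic of degree $d_i$, with $v(x_{i+1})$ as large as possible.}
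\end{equation}
Then set
$$\bb_{i+1}=v(x_{i+1}),\qquad e_{i+1}=\gcd(e_i,\bb_{i+1}),\qquad n_{i+1}=e_i/e_{i+1}.$$
Thus $d_i=n_1\cdots n_i$, and $n_i$ is the order of $\bb_i$ in $\Z/e_{i-1}\Z$. Since $d_0=1$, we have $R=\K[x_0,x_1]$. Since $\bb_{i+1}\geq v(y^{d_i})\geq\bb_0$, all the $x_i$ vanish at the origin.

A monomial $x_0^{a_0}\cdots x_i^{a_i}$ is \emph{$i$-standard} if $a_j<n_j$ for $1\leq j\leq i$.

\begin{lem}\label{std}
Suppose that $x_0,\ldots,x_i$ have been chosen.
\begin{enumerate}
\item The $i$-standard monomials have pairwise distinct values, and they form a $\K$-basis of the polynomials of degree $<d_i$.
\item The choice (\ref{max}) is possible.
\item Every multiple $b$ of $e_i$ with $b\geq\bb_{i+1}$ is the value of an $i$-standard monomial.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The $d_i$ products $N=x_1^{a_1}\cdots x_i^{a_i}$ with $0\leq a_j<n_j$ are monic. Their degrees $\sum a_jd_{j-1}$ are $0,1,\ldots,d_i-1$, so they form a $\K[x]$-basis of the polynomials of degree $<d_i$. If $j$ is the last index at which two of them differ, their values differ modulo $e_{j-1}$, hence modulo $\bb_0$. So the $v(N)$ represent each class of $e_i\Z/\bb_0\Z$ exactly once.

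(2) Suppose that the monic polynomials of degree $d_i$ have unbounded values. Divide any $h\neq0$ by one of value $>v(h)$. The remainder has the same initial form as $h$. By (1), any two polynomials of equal value then have proportional initial forms. So the residue field of $v$ is $\K$, a contradiction.

(3) Take $N$ with $v(N)\equiv b \bmod \bb_0$. The product of $N$ and a suitable power of $y$ is monic of degree $d_i$, so $v(N)\leq\bb_{i+1}\leq b$. Now multiply $N$ by a power of $x_0$.
\end{proof}

We write $M_b$ for the standard monomial of value $b$, when there is one. For $i\geq 1$, part (3) shows that $M_{n_i\bb_i}$ exists and is $(i-1)$-standard. Put
$$\theta_i=x_i^{n_i}/M_{n_i\bb_i},$$
and let $\bar\theta_i\neq0$ be its residue. In a Laurent monomial in $x_0,\ldots,x_i$ of value zero, the exponent of $x_i$ is a multiple of $n_i$. Dividing by a power of $\theta_i$ and descending on $i$, we find that
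\begin{equation}\label{lat}
\begin{gathered}
\theta_1,\ldots,\theta_i\text{ form a basis of the group of}\\
\text{Laurent monomials in $x_0,\ldots,x_i$ of value zero.}
\end{gathered}
\end{equation}

The monic polynomials of degree $d_i$ are the $x_i^{n_i}+r$ with $\deg r<d_i$. By Lemma \ref{std}(1), one of them has value $>n_i\bb_i$ exactly when $\ini x_i^{n_i}$ is proportional to $\ini M_{n_i\bb_i}$. Hence
\begin{equation}\label{ineq}
\bb_{i+1}\geq n_i\bb_i,\ \text{ with equality if and only if }\bar\theta_i\notin\K.
\end{equation}
In particular, if $n_i=1$, then $d_i=d_{i-1}$ and $\bb_{i+1}=\bb_i$, so that $\bar\theta_i\notin\K$. Since $n_1\cdots n_i\leq\bb_0$, there is a first index $g\geq1$ with $\bar\theta_g\notin\K$. We stop the construction at this index. Note that $\bb_0\leq\bb_1<\cdots<\bb_g$.

\begin{prop}\label{mgs}
The polynomials $x_0,\ldots,x_g$ form a minimal generating sequence of $v$.
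\end{prop}

\begin{proof}
By Lemma \ref{std}(1) and division by $x_g$, the monomials $Mx_g^a$, with $M$ a $(g-1)$-standard monomial and $a\geq0$, form a basis of $R$. Two distinct ones of equal value have distinct exponents $a,a'$. By (\ref{lat}), their quotient has residue $c\,\bar\theta_g^{(a-a')/n_g}$ with $c\in\K^*$. As $\bar\theta_g$ is transcendental over $\K$, the initial forms of the basis elements are linearly independent. So the initial form of any $h\neq 0$ is the sum of the initial forms of its terms of least value, and the sequence generates.

Suppose that $\ini x_i$, with $i\geq1$, is a polynomial in the other $\ini x_j$. By homogeneity it is a combination of initial forms of monomials in $x_0,\ldots,x_{i-1}$ of value $\bb_i$. Then $n_i=1$, and by (\ref{lat}) these forms are all proportional to $\ini M_{\bb_i}$. So $\bar\theta_i\in\K$, which is incompatible with $n_i=1$. Finally, $\ini x_0$ could be redundant only by being proportional to $\ini x_1$, which we have just excluded.
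\end{proof}

\section{Divisorial valuations as traces of toric divisors}\label{main}

We can now prove the main theorem.

\begin{theo}\label{emb}
Let $v$ be a divisorial valuation centered at the origin of $\A^2$. Let $x_0,\ldots,x_g$ be any minimal generating sequence obtained as in Section \ref{gen}, and let $\iota:\A^2\hookrightarrow\A^{g+1}$ be the embedding it defines. There is a proper birational toric morphism $\mu:X_\Sigma\to\A^{g+1}$ such that:
\begin{enumerate}
\item $\Sigma$ is a regular subdivision of $\mathbb{R}_+^{g+1}$, and $(v(x_0),\ldots,v(x_g))$ is the primitive vector of one of its rays;
\item the strict transform $S$ of $\iota(\A^2)$ is smooth;
\item the toric divisor $E'$ of that ray meets $S$ transversally along a prime divisor $E$;
\item $v=\ord_E$.
\end{enumerate}
Moreover, $\mu$ is a composition of elementary blowing ups, and $S\to\A^2$ is obtained by blowing up the successive centers of $v$ until the center is a curve.
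\end{theo}

\begin{proof}
We prove the following assertion by induction on $i$, for $1\leq i\leq g$.
\begin{quote}
$(H_i)$ There is a pair adapted to $x_0,\ldots,x_i$ on which the center of $v$ is a corner $A\cap L_i$, and a local equation of $A$ has value $e_{i-1}$.
\end{quote}
For $(H_1)$ take $X=S=\A^2$ and $A=L_0$. Assume $(H_i)$, and let $u,z$ be local equations of $A,L_i$. We write $\sim$ for equality up to a unit of the local ring at the center of $v$. We have
$$x_j\sim u^{\bb_j/e_{i-1}}\ \ (j<i),\qquad x_i\sim u^az$$
for some $a\geq0$. Hence $\gcd(v(u),v(z))=e_i$, and $\theta_i$ is a unit times a nontrivial Laurent monomial in $u,z$.

As long as $v(u)\neq v(z)$, blow up the center, using Lemma \ref{lift}(1). The new center is a corner, with parameters $(u,z/u)$ or $(u/z,z)$, which we rename $(u,z)$. This is Euclid's algorithm on the values, so we arrive at $v(u)=v(z)=e_i$. The substitutions are unimodular and $v(\theta_i)=0$, so now $\theta_i\sim(z/u)^r$ with $r\neq0$. Therefore the residue of $z/u$ lies in $\K^*$ if $i<g$, and it is transcendental if $i=g$.

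Blow up the center once more. Call the resulting adapted pair $(X,S)$ and the new exceptional curve $F$. The function $z/u$ is a coordinate on $F\simeq\mathbf{P}^1$. Before this last blowing up, $x_0$ was a unit times a monomial in $u,z$, necessarily of total degree $\bb_0/e_i$. Thus
$$\ord_F(x_0)=d_i.$$

\underline{Case $i<g$.} The center of $v$ is a closed point $P\in F$ where $z/u\neq0,\infty$. It lies on no other trace, and $u$ is a local equation of $F$ there, of value $e_i$. Add the coordinate $x_{i+1}$, using Lemma \ref{lift}(2).

The curve $L_{i+1}$ passes through $P$. Otherwise $x_{i+1}\sim u^m$ for some $m$, and Lemma \ref{std}(3) gives an $i$-standard monomial $M$ of the same value. Then $M\sim u^m$ as well, so $v(x_{i+1}-cM)>\bb_{i+1}$ for some $c\in\K$. This contradicts (\ref{max}).

By the projection formula, the intersection number of two plane curves at the origin equals that of the strict transform of the first with the total transform of the second, summed over the points above the origin. Since $x_{i+1}$ is monic of degree $d_i$, we get
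\begin{equation}\label{key}
d_i\ \geq\ \ord_y x_{i+1}(0,y)\ =\sum_{q\in\eta^{-1}(0)}(L_{i+1}\cdot\eta^*\dv x_0)_q\ \geq\ d_i\,(L_{i+1}\cdot F).
\end{equation}
So the scheme $F\cap L_{i+1}$ is the reduced point $P$. Hence $P$ is a corner, and $(H_{i+1})$ holds with $A=F$.

\underline{Case $i=g$.} The center of $v$ is the curve $F$, so $v=\ord_F$. Take $X_\Sigma=X$ and $E=F$. The surface $S$ is smooth, since it was obtained from $\A^2$ by blowing up points, namely the centers of $v$. The curve $E$ is the trace of a toric prime divisor $E'$. The scheme $E'\cap S=E$ is a smooth curve, so the intersection is transversal.

Finally, let $y_0,\ldots,y_g$ be the coordinates of $\A^{g+1}$. No other trace contains $E$, so restricting $\dv(\mu^*y_j)$ to $S$ gives $\ord_{E'}(y_j)=\ord_E(x_j)=v(x_j)$. These numbers are the coordinates of the primitive vector of $E'$.
\end{proof}

\begin{ex}
Take $x_2=x_1^2-x_0^3$ and $(\bb_0,\bb_1,\bb_2)=(2,3,7)$, as in the last example of \cite{Mo}. The stage $i=1$ creates the rays $(1,1)$, $(1,2)$, $(2,3)$. The function $x_2$ has orders $2,3,6$ along the corresponding curves. After Lemma \ref{lift}(2), these curves are the traces of the divisors with vectors $(1,1,2)$, $(1,2,3)$, $(2,3,6)$. At the stage $i=2$ we have $v(u)=v(z)=1$, and a single blowing up creates $(2,3,6)+(0,0,1)=(2,3,7)$.
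\end{ex}

\section{Generating sequences from the equations of jet schemes}\label{jets}

Let $\mathcal C=\{f=0\}$ be a singular plane branch, with $f\in\K[[x,y]]$. Let $\gamma_0$ be a primitive parametrization, and put $\nu(h)=\ord_th(\gamma_0)$. We may assume that $\nu(x)\leq\nu(y)$ and that $f$ is a Weierstrass polynomial of degree $\bb_0=\nu(x)$.

The construction (\ref{max}) applies to $\nu$ as long as $e_i>1$. Indeed, if the values in Lemma \ref{std}(2) were unbounded or infinite, the same division would show that $e_i$ divides every finite value of $\nu$. The residue field is now $\K$, so (\ref{ineq}) gives $\bb_{i+1}>n_i\bb_i$ and $n_i>1$. In this section $g$ denotes the index with $e_g=1$, and we put $x_{g+1}=f$ and $\bb_{g+1}=\infty$.

By division by $f$ and Lemma \ref{std}(1), every initial form in $\K[[x,y]]/(f)$ is proportional to that of a $g$-standard monomial. The $\bb_i$ increase and $e_{i-1}\nmid\bb_i$. So $\bb_0,\ldots,\bb_g$ are the minimal generators of the semigroup of $\mathcal C$, and $x_0,\ldots,x_g,f$ is a minimal generating sequence of the curve valuation $\nu$.

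For $2\leq i\leq g+1$, expand $x_i-x_{i-1}^{n_{i-1}}$, whose value is $n_{i-1}\bb_{i-1}$, in $(i-1)$-standard monomials. No term has value $\bb_i$, and when choosing $x_i$ we may discard the terms of larger value. Thus
\begin{equation}\label{exp}
x_i=x_{i-1}^{n_{i-1}}+\sum_{n_{i-1}\bb_{i-1}\leq b<\bb_i}c_{i,b}M_b,\qquad c_{i,\,n_{i-1}\bb_{i-1}}\neq0.
\end{equation}
Absent terms have coefficient zero, and the sum may be infinite for $i=g+1$. We denote the truncations by
$$T_{i,b}=x_{i-1}^{n_{i-1}}+\sum_{b'<b}c_{i,b'}M_{b'}.$$

For an arc $\gamma$ centered at the origin, write $h(\gamma)=\sum_m h^{(m)}t^m$ and $\ord h=\ord_th(\gamma)$. Let
$$W_p=\{\gamma\mid \ord x_0=\bb_0,\ f^{(0)}=\cdots=f^{(p-1)}=0\},$$
with its reduced structure. Every $W_p$ contains $\gamma_0$. In the notation of \cite{Mo}, $W_p$ is the cylinder over $Cont^{\bb_0}(x_0)_{p-1}$, whose closure is $C_{p-1}$, and congruence modulo $I^r_{p-1}$ means equality of functions on $W_p$.

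Put $p_0=0$ and $p_i=e_{i-1}\bb_i$, so that $p_0<p_1<\cdots<p_{g+1}=\infty$. The next two lemmas give a direct proof of what is needed from \cite{Mo1}.

\begin{lem}\label{cont}
Let $1\leq i\leq g+1$ and $p_{i-1}\leq p\leq p_i$. Then $W_p$ is defined by
$$\ord x_0=\bb_0,\qquad \ord x_j\geq\bb_j\ \ (0<j<i),\qquad \ord x_i\geq p/e_{i-1}.$$
If moreover $p=e_{i-1}b<p_i$ with $b\in\Z$, then $f^{(p)}=(x_i^{(b)})^{e_{i-1}}$ on $W_p$.
\end{lem}

\begin{proof}
Take an arc with $\ord x_0=\bb_0$, and put $\rho_j=\ord x_j/\bb_j>0$ for $j\leq g$. Suppose that $1\leq k\leq g$ and that $\rho_k<\rho_j$ for all $j<k$. A monomial $M_b$ in the expansion (\ref{exp}) of $x_{k+1}$ has $b\geq n_k\bb_k$, and it is not a power of $x_k$ because it is standard. Hence
$$\ord M_b>\rho_kb\geq\ord x_k^{n_k}.$$
So $x_{k+1}(\gamma)$ and $x_k(\gamma)^{n_k}$ have the same leading term. If $k<g$, it follows that $\rho_{k+1}<\rho_k$, and the argument repeats.

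Now let $k\leq g+1$ be the first index with $\ord x_k<\bb_k$. (If there is none, then $f(\gamma)=0$.) By the above, $f(\gamma)$ and $x_k(\gamma)^{e_{k-1}}$ have the same leading term. For $k\geq2$, (\ref{exp}) also gives $\ord x_k\geq n_{k-1}\bb_{k-1}$. Hence $p_{k-1}\leq\ord f<p_k$. Both assertions follow by considering the cases $k<i$, $k=i$ and $k>i$.
\end{proof}

\begin{lem}\label{irr}
For $p\geq p_1$, the set $W_p$ is irreducible. If $i\geq2$ and $p_{i-1}\leq p=e_{i-1}b<p_i$, then $x_i^{(b)}=0$ is a reduced equation of a hypersurface of $W_p$.
\end{lem}

\begin{proof}
We use Teissier's degeneration to the monomial curve (see \cite{GT}). By Lemma \ref{cont}, each $W_p$ coincides with one for which $p_{i-1}<p=e_{i-1}b\leq p_i$. Substitute $x_j=t^{\bb_j}\xi_j$ for $j<i$, and $x_i=t^b\xi_i$, in the expansions (\ref{exp}) of $x_2,\ldots,x_i$. Divide the expansion of $x_{j+1}$ by $t^{n_j\bb_j}$. This identifies $W_p$ with the set of solutions $\xi\in\K[[t]]^{i+1}$, with $\xi_0$ a unit, of $i-1$ equations. Modulo $t$ they read
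$$\xi_j^{n_j}+c_jM_{n_j\bb_j}(\xi_0,\ldots,\xi_{j-1})=0,\qquad 1\leq j<i,$$
where $c_j=c_{j+1,\,n_j\bb_j}\neq0$. Equivalently, $\xi_0,\ldots,\xi_{i-1}$ are invertible and $\theta_j(\xi)=-c_j$.

The group in (\ref{lat}) is the kernel of a homomorphism to $\Z$, so $\theta_1,\ldots,\theta_{i-1}$ are part of a coordinate system on the torus $(\K^*)^i$. Hence the Jacobian matrix modulo $t$ has rank $i-1$, and the solutions modulo $t$ form a product $V_i\times\A^1$. Here $V_i\simeq\K^*$, and the coordinate on $\A^1$ is $\xi_i(0)=x_i^{(b)}$. By Hensel's lemma, the solutions modulo $t^{r+1}$ form an $\A^2$-bundle over the solutions modulo $t^r$. So $W_p$ is irreducible, and $x_i^{(b)}$ is a reduced equation.

It remains to treat $x_{i+1}^{(n_i\bb_i)}$ on $W_{p_i}$. This function is the next binomial $\xi_i^{n_i}+c_iM_{n_i\bb_i}(\xi)$ at $t=0$. Its zero scheme in $V_i\times\A^1$ is the smooth curve $V_{i+1}$.
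\end{proof}

Let $v_p(h)$ be the generic order of $h$ on $W_p$. Since $\gamma_0\in W_p$, we have $v_p\leq\nu$. In particular $v_p(x_j)=\bb_j$ as soon as $p\geq p_j$.

Call $p\geq p_1$ a \emph{jump} if $W_{p+1}\neq W_p$, that is, if the codimension increases. By the two lemmas, the jumps in $[p_{i-1},p_i)$ are the multiples $p=e_{i-1}b$. At such a jump, $f^{(p)}=Q^{e_{i-1}}$ on $W_p$, where $Q$ is the reduced equation
\begin{equation}\label{Q}
Q=x_i^{(b)}=T_{i,b}^{(b)}+c_{i,b}\,M_b\big(x_0^{(\bb_0)},\ldots,x_{i-1}^{(\bb_{i-1})}\big).
\end{equation}
When $p=p_{i-1}$, the term $T_{i,b}^{(b)}$ equals $\big(x_{i-1}^{(\bb_{i-1})}\big)^{n_{i-1}}$.

We recall the algorithm of \cite[\S3]{Mo}. It starts at $p=p_1$, where $Q$ is a binomial in $x_0^{(\bb_0)},x_1^{(\bb_1)}$. It sets $l_1=e_1$ and takes the same binomial in $x_0,x_1$ as its first candidate $T$. While looking for the element of index $i$, it moves to the next jump $p$ at which $v_p$ and $v_{p+1}$ agree on $x_0,\ldots,x_{i-1},T$. There it writes $f^{(p)}=Q^l$ on $W_p$, with $Q$ reduced and of the form
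$$Q=\big(T^{(p/l_{i-1})}\big)^{l_{i-1}/l}+Q'\big(x_0^{(\bb_0)},\ldots,x_{i-1}^{(\bb_{i-1})}\big).$$
The polynomial $Q'$ is defined only modulo the binomial equations of $V_i$; we fix it by using standard monomials. If $l<l_{i-1}$, the algorithm outputs $T$ as the element of index $i$, and it records $\mu_i=p-1$ and $l_i=l$. It stops if $l=1$. Otherwise it continues with the candidate $T^{l_{i-1}/l}+Q'(x_0,\ldots,x_{i-1})$.

\begin{theo}\label{alg}
Every step of this algorithm can be carried out. Its outputs are $x_2,\ldots,x_g$, with $\mu_i=e_{i-1}\bb_i-1$ and $l_i=e_i$. Together with $x_0$, $x_1$ and $f$, they form a minimal generating sequence of $\nu$.
\end{theo}

\begin{proof}
We show by induction that, after a stop at $e_{i-1}b_0\in[p_{i-1},p_i)$ with $i\leq g$, the candidate is $T=T_{i,b_0+1}$. This holds at $p_1$ by (\ref{Q}). Let $b_1$ be the least $b>b_0$ with $c_{i,b}\neq0$, or $b_1=\bb_i$ if there is none. Then $T=T_{i,b_1}$ and $\nu(T)=b_1$, and $x_i-T$ has order $\geq b_1$ on $W_{p_{i-1}}$. The two lemmas and the inequality $v_p\leq\nu$ give
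$$v_p(T)=\min\big(\lceil p/e_{i-1}\rceil,\ b_1\big)\qquad\text{for }p\geq p_{i-1}.$$
So the next stop is at $p=e_{i-1}b_1$. If $b_1<\bb_i$, then (\ref{Q}) gives $l=e_{i-1}$ and the new candidate $T_{i,b_1+1}$. If $b_1=\bb_i$, then $T=x_i$ and $p=p_i$. In this case (\ref{Q}) for the index $i+1$ gives $l=e_i$ and the new candidate $T_{i+1,\,n_i\bb_i+1}$. The last assertion was proved at the beginning of the section.
\end{proof}

Finally we recover the sequences which \cite[\S4]{Mo} attaches to the components $C_{p-1}$.

\begin{cor}
For $p\geq p_g=n_g\bb_g$, the valuation $v_p$ is divisorial. The sequence $x_0,\ldots,x_g$, followed by $T_{g+1,p}$ if $p>p_g$, is obtained from $v_p$ as in Section \ref{gen}. It is therefore a minimal generating sequence of $v_p$, and Theorem \ref{emb} applies to it.
\end{cor}

\begin{proof}
We have $v_p\leq\nu$, and $v_p(f)=p$ because $p$ is a jump. Since $W_p$ is irreducible, $v_p$ is a valuation. It agrees with $\nu$ on $x_0,\ldots,x_g$, so its value group is $\Z$ and $x_1,\ldots,x_g$ satisfy (\ref{max}) for $v_p$. By Lemma \ref{std}(1), $v_p$ and $\nu$ agree on all elements of $\K[[x]][y]$ of degree $<\bb_0$.

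If a monic $h$ of degree $\bb_0$ had $v_p(h)>p$, we would get
$$\nu(h)=\nu(h-f)=v_p(h-f)=p<v_p(h),$$
which is impossible. On the other hand $v_p(T_{g+1,p})\geq p$. So $T_{g+1,p}$ satisfies (\ref{max}), with value $p$. By (\ref{ineq}), the first residue $\bar\theta_i$ outside $\K$ occurs for $i=g$ if $p=n_g\bb_g$. Otherwise it occurs for $i=g+1$, since $n_{g+1}=1$. In both cases the residue field is transcendental over $\K$, so $v_p$ is divisorial.
\end{proof}

\end{document}
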